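\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Equality Cases for Matroidal Mixed Eulerian Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matroidal mixed Eulerian numbers satisfy a log-concavity inequality. We determine exactly when it is strict, for every loopless matroid and every choice of exponents. The criterion involves only the ranks, sizes and incidences of flats, and some of the equality cases come from block designs. As a consequence, we find all equality cases of Dawson's inequality for matroid $h$-vectors and of its strengthening by Berget--Spink--Tseng. We also extend the product formula of Katz--Kutler for lopsided numbers from perfect matroid designs to all loopless matroids, and we prove its converse.
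\end{abstract}

\maketitle

\section{Introduction}

Postnikov's mixed Eulerian numbers \cite{Postnikov} are normalized mixed volumes of hypersimplexes. They have an analogue for any loopless matroid $M$ of rank $r+1$ on $E=\{0,1,\dots,n\}$. The hypersimplexes give classes $\gamma_1,\dots,\gamma_n$ in the Chow ring $A^*(M)$, introduced by Berget--Spink--Tseng \cite{BST}, and Katz--Kutler \cite{KK} named the degrees of monomials in these classes {\em matroidal mixed Eulerian numbers}. Among them are the coefficients of the reduced characteristic polynomial \cite{HuhKatz} and, up to normalization, the coefficients of the Tutte specialization $T_M(1,y)$ \cite{BST}. Liu--Micha{\l}ek--Weigert \cite{LMW} showed that together they are equivalent to Derksen's $\mathcal{G}$-invariant.

Suppose $r\geq 2$, fix $v=(v_1,\dots,v_{r-2})\in\{1,\dots,n\}^{r-2}$, and put
\[D(i,j)=\deg_M(\gamma_{v_1}\cdots\gamma_{v_{r-2}}\gamma_i\gamma_j).\]
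The log-concavity theorem of \cite[Theorem~2.5]{KK}, which rests on the Hodge theory of \cite{AHK}, states that
\begin{equation}\label{eq:lc}
D(i,i)\,D(j,j)\leq D(i,j)^2.
\end{equation}
The classes $\gamma_k$ are in general not ample, so Hodge theory does not directly say when this inequality is strict. In this paper, we decide the question for all $M$, $v$ and $i<j$.

Call a nonempty proper flat $F$ {\em active} if $|F|$ is not a component of $v$ and
\[\rk(F)-\#\{k\mid v_k<|F|\}\in\{1,2\}.\]
Call a point, that is, a flat of rank $1$, {\em heavy} if it lies in no active flat with at most $i$ elements. Our main result (Theorem~\ref{t:main}) is that \eqref{eq:lc} is an equality if and only if the following two conditions hold:
\begin{enumerate}
\item every active flat with more than $i$ elements has at least $j$ elements and contains a heavy point;
\item if there are at least two heavy points, then there is a constant $t$ such that every line with $h\geq 1$ heavy points has exactly $t(h-1)$ elements outside these points.
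\end{enumerate}
The common ratio $D(i,i)/D(i,j)=D(i,j)/D(j,j)$ is then
\[\frac{n+1-i}{n+1-j},\qquad 1,\qquad\text{or}\qquad\frac{i+t}{j+t},\]
according as the number of heavy points is zero, one, or at least two. The last case is a rich one: every resolvable Steiner system produces an instance (Example~\ref{ex:designs}).

We obtain the following further results.
\begin{enumerate}
\item[(a)] We classify the equality cases of the Berget--Spink--Tseng inequality for the coefficients of $T_M(1,y)$ (Theorem~\ref{t:bst}).
\item[(b)] Let $h_0,\dots,h_d$ be the $h$-vector of a rank $d$ matroid without coloops, and let $0<k<d$. Then $h_k^2=h_{k-1}h_{k+1}$ if and only if there is a series class with at least $d-k+2$ elements that lies in no circuit with fewer than $k+2$ elements (Corollary~\ref{c:dawson}).
\item[(c)] For perfect matroid designs, the criterion becomes a condition on the exponents. This covers the remixed Eulerian numbers of Nadeau--Tewari \cite{NT} at prime powers (Corollary~\ref{c:pmd}).
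\item[(d)] For $w_1\leq\dots\leq w_r$, we have $\deg_M(\gamma_{w_1}\cdots\gamma_{w_r})\leq\mu^r(M)w_1\cdots w_r$, with equality if and only if every flat of rank $k$ has at least $w_k$ elements, for each $k$ (Theorem~\ref{t:lopsided}). The ``if'' direction was proved for Boolean matroids in \cite{Postnikov} and for perfect matroid designs in \cite[Section~7]{KK}.
\end{enumerate}

The log-concavity of the $h$-vector was conjectured by Dawson \cite{Dawson}. It was proved by Huh \cite{Huh} for matroids realizable in characteristic zero, and in general in \cite{ADH} and \cite{BST}. It is observed in \cite{BST} that equality forces $h_{k-1}=h_k=h_{k+1}$, and that both Dawson's inequality and its strengthening are sometimes tight. Items (a) and (b) identify the matroids for which this happens. The corresponding problem for Mason's inequalities on independent sets was solved in \cite{MNY,CP:poset}.

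Our starting point is the work of Shenfeld--van Handel \cite{SvH} on the extremals of the Alexandrov--Fenchel inequality for polytopes, from which the Boolean case can also be deduced. Hu--Xiao \cite{HuXiao} carried their method over to big and nef classes in other settings, including Bergman fans. It shows that equality holds in \eqref{eq:lc} exactly when a certain system of linear equations, indexed by the active flats, has a solution. That step (Proposition~\ref{p:kernel}) is not new, although we include a proof. Such a system need not have a simple answer: Chan--Pak \cite{CP:PH} showed that equality in the Alexandrov--Fenchel inequality is, in general, not decidable within the polynomial hierarchy unless the hierarchy collapses. Our contribution is to solve the system for hypersimplex classes on an arbitrary matroid.

Section~\ref{s:chow} collects what we need about Chow rings and hypersimplex classes, and section~\ref{s:lopsided} treats lopsided numbers. In section~\ref{s:active}, we describe the kernel of a product of hypersimplex classes and prove a rigidity lemma for additive functions. These are combined in section~\ref{s:equality} to prove the main theorem, which is applied to the Tutte polynomial in section~\ref{s:tutte}.

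\section{Chow Rings and Hypersimplex Classes}\label{s:chow}

\subsection{The Chow Ring}

Throughout, $M$ is a loopless matroid of rank $r+1$ on $E=\{0,\dots,n\}$, and $N=n+1$. Parallel elements are allowed. Points, lines and hyperplanes are flats of rank $1$, $2$ and $r$. We write $M^F$ for the restriction to a flat $F$ and $M_F$ for the contraction.

The Chow ring $A^*(M)$, taken with real coefficients, has a generator $x_F$ for each nonempty proper flat $F$. The relations are $x_Fx_G=0$ for incomparable $F,G$, and $\sum_{F\ni e}x_F=\sum_{F\ni e'}x_F$ for $e,e'\in E$. The degree map $\deg=\deg_M\colon A^r(M)\to\R$ takes the value $1$ on the monomial of each full flag. Sums over $F$ will run over nonempty proper flats.

For a real function $f$ on the flats with $f(\varnothing)=0$, set
\[[f]=\sum_F\Big(f(F)-\frac{|F|}{N}f(E)\Big)x_F\in A^1(M).\]
We say $f$ is {\em additive} if there are real numbers $a_e$ with $f(F)=\sum_{e\in F}a_e$ for all flats $F$, including $E$. An additive function may be prescribed freely on the points, and it is determined by those values. The linear relations say that $[f]=0$ if and only if $f$ is additive.

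We call $[f]$ {\em nef} if $f$ is the restriction of a submodular function on $2^E$, and {\em ample} if that function is strictly submodular. We use the following results from the Hodge theory of matroids \cite{AHK}. For the mixed versions, and for the statements involving $x_F$, which concern the star of a ray of the Bergman fan, see \cite[Section~5]{ADH} or \cite{Ross}. The statements about nef classes are limits of those about ample classes.
\begin{enumerate}
\item[(H1)] The ring $A^*(M)$ satisfies Poincar\'e duality. If $\zeta$ is ample, then $\deg(\zeta^r)>0$, and for $r\geq2$ multiplication by $\zeta^{r-2}$ is injective on $A^1(M)$.
\item[(H2)] If $L_1,\dots,L_{r-1}$ are nef, then $\deg(x_FL_1\cdots L_{r-1})\geq0$.
\item[(H3)] If $\Theta$ is a product of $r-2$ nef classes, or the product of some $x_F$ with $r-3$ nef classes, then the form $(y,z)\mapsto\deg(\Theta yz)$ on $A^1(M)$ has at most one positive eigenvalue.
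\end{enumerate}

\subsection{Hypersimplex Classes}

For $1\leq k\leq n$, the class $\gamma_k$ is $[f]$ for the function $f(F)=\min(|F|,k)$; see \cite[Section~2]{KK}. Thus $\gamma_k$ is nef, and
\begin{equation}\label{eq:gamma}
\gamma_k=\sum_Fg(|F|,k)\,x_F,\qquad g(s,k)=\frac{\min(s,k)\,(N-\max(s,k))}{N}.
\end{equation}
All of these coefficients are positive. From now on, $\zeta=\gamma_1+\dots+\gamma_n$. This class comes from a strictly concave function of $|F|$, so it is ample, and for any $y\in A^1(M)$ the class $C\zeta-y$ is nef when $C$ is large. For a vector $w=(w_1,\dots,w_p)$ with components in $\{1,\dots,n\}$, write $\gamma_w=\gamma_{w_1}\cdots\gamma_{w_p}$.

Let $w$ have length $r-1$. By \cite[Lemma~6.5]{BST} (see also \cite[Section~2]{KK}), $\deg_M(x_F\gamma_w)=0$ if $|F|$ is a component of $w$, and otherwise
\begin{equation}\label{eq:restrict}
\deg_M(x_F\gamma_w)=\deg_{M^F}\Big(\prod_{w_k<|F|}\gamma_{w_k}\Big)\deg_{M_F}\Big(\prod_{w_k>|F|}\gamma_{w_k-|F|}\Big).
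\end{equation}
Here the degree map is taken to vanish outside the top graded piece.

\begin{definition}
Let $w$ be a vector of any length. A nonempty proper flat $F$ has {\em level $p$} for $w$ if $|F|$ is not a component of $w$ and $\rk(F)-\#\{k\mid w_k<|F|\}=p$.
\end{definition}

\begin{lemma}\label{l:positive}
If $w$ has length $r$, then $\deg(\gamma_w)>0$. If $w$ has length $r-1$, then $\deg(x_F\gamma_w)$ is positive when $F$ has level $1$ for $w$, and is zero otherwise.
\end{lemma}

\begin{proof}
For small $\epsilon>0$, each $\gamma_k-\epsilon\zeta$ is a nonnegative combination of the $x_F$. Replacing one factor at a time and using (H2) gives $\deg(\gamma_w)\geq\epsilon^r\deg(\zeta^r)>0$. The second statement follows from \eqref{eq:restrict} and the first statement for $M^F$ and $M_F$.
\end{proof}

\begin{lemma}\label{l:dominate}
Let $\Theta\in A^{r-p}(M)$ be the product of some $x_F$ with nef classes. If $\deg(\Theta\zeta^p)=0$, then $\Theta=0$.
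\end{lemma}

\begin{proof}
For nef $y_1,\dots,y_p$ and large $C$, (H2) gives
\[0\leq\deg(\Theta y_1\cdots y_p)\leq C^p\deg(\Theta\zeta^p)=0.\]
Nef classes span $A^1(M)$, which generates the ring, so $\Theta=0$ by Poincar\'e duality.
\end{proof}

Levels behave well under contraction of a point $P$. Let $w/P$ denote the vector with components $\max(w_k-|P|,1)$.

\begin{lemma}\label{l:contract}
Let $P\subsetneq F\subsetneq E$ be flats with $P$ a point. If the flat $F\setminus P$ of $M_P$ has level $p$ for $w/P$, then $F$ has level $p+1$ for $w$.
\end{lemma}

\begin{proof}
Put $s=|F\setminus P|$, which is not a component of $w/P$. If $w_k\leq|P|$, the $k$th component of $w/P$ is $1$, so $s\geq 2$; thus this component is less than $s$, and also $w_k<|F|$. If $w_k>|P|$, then $w_k-|P|$ compares with $s$ as $w_k$ does with $|F|$. Finally, the rank of $F$ exceeds the rank of $F\setminus P$ in $M_P$ by one.
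\end{proof}

\section{Lopsided Numbers}\label{s:lopsided}

Recall that $\deg(\gamma_n^r)=1$, and that $\deg(\gamma_1^r)=\mu^r(M)$ is the absolute value of the constant term of the reduced characteristic polynomial \cite{HuhKatz}.

\begin{theorem}\label{t:lopsided}
Let $1\leq w_1\leq\dots\leq w_r\leq n$.
\begin{enumerate}
\item We have $\deg(\gamma_w)\leq\mu^r(M)\prod_kw_k$. Equality holds if and only if, for $1\leq k\leq r$, every flat of rank $k$ has at least $w_k$ elements.
\item We have $\deg(\gamma_w)\leq\prod_k(N-w_k)$. Equality holds if and only if, for $1\leq k\leq r$, every flat of rank $k$ has at most $w_k$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
From \eqref{eq:gamma},
\[k\gamma_1-\gamma_k=\sum_{|F|<k}(k-|F|)x_F,\qquad(N-k)\gamma_n-\gamma_k=\sum_{|F|>k}(|F|-k)x_F.\]
Telescoping with the first identity gives
\[w_1\cdots w_r\gamma_1^r-\gamma_w=\sum_{k=1}^r\sum_{|F|<w_k}w_1\cdots w_{k-1}(w_k-|F|)\,x_F\gamma_1^{k-1}\gamma_{w_{k+1}}\cdots\gamma_{w_r}.\]
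A flat $F$ with $|F|<w_k$ has level $1$ for $(1,\dots,1,w_{k+1},\dots,w_r)$ exactly when $\rk(F)=k$; note that a flat of rank $k\geq2$ cannot have size $1$. So (1) follows from Lemma~\ref{l:positive}.

In the same way, $\prod_k(N-w_k)\gamma_n^r-\gamma_w$ is a combination, with positive coefficients, of the classes $x_F\gamma_{w_1}\cdots\gamma_{w_{k-1}}\gamma_n^{r-k}$ with $|F|>w_k$. A flat of rank $k<r$ cannot have size $n$, so such a class has positive degree exactly when $\rk(F)=k$. This proves (2).
\end{proof}

Suppose that $M$ is a perfect matroid design, so that all flats of rank $k$ have the same size $n_k$. For the monomial $\gamma_{n_1}^{c_1}\cdots\gamma_{n_r}^{c_r}$, the condition in (1) reads $c_1+\dots+c_k\geq k$ for all $k$. This is the lopsidedness condition of \cite[Section~7]{KK}. For simple $M$, the constant $V_M$ found there is therefore $\mu^r(M)$.

\section{Active Flats}\label{s:active}

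\subsection{The Kernel of a Product}

Let $r\geq2$, and fix $v\in\{1,\dots,n\}^{r-2}$. As in the introduction, a flat is {\em active} if it has level $1$ or $2$ for $v$.

\begin{lemma}\label{l:active}
We have $\deg(x_F\gamma_v\gamma_k)>0$ if and only if either $F$ has level $1$ for $v$ and $k>|F|$, or $F$ has level $2$ for $v$ and $k<|F|$. Moreover, $x_F\gamma_v\neq0$ if and only if $F$ is active.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{l:positive} for the vector $(v,k)$. A flat of level $1$ has rank at most $r-1$, and so has fewer than $n$ elements. A flat of level $2$ has at least two elements. Hence $\deg(x_F\gamma_v\zeta)>0$ exactly when $F$ is active, and we conclude by Lemma~\ref{l:dominate}.
\end{proof}

\begin{lemma}\label{l:form}
Let $Q$ be a symmetric bilinear form on a finite-dimensional real vector space, with at most one positive eigenvalue. Suppose $Q(u,y)=0$.
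\begin{enumerate}
\item If $Q(y,y)\geq0$ and $Q(y,\cdot)\neq0$, then $Q(u,u)\leq0$.
\item If $Q(y,y)>0$ and $Q(u,u)=0$, then $Q(u,\cdot)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q(z,z)>0$, then $Q$ is negative semidefinite on $z^\perp$. By Cauchy--Schwarz, an isotropic vector in $z^\perp$ is orthogonal to $z^\perp$, and hence to everything. Taking $z=y$ gives (2). In (1), if $Q(u,u)>0$, then taking $z=u$ gives $Q(y,y)=0$ and then $Q(y,\cdot)=0$, a contradiction.
\end{proof}

The next result and its proof follow Shenfeld--van Handel \cite{SvH} and Hu--Xiao \cite{HuXiao}.

\begin{prop}\label{p:kernel}
The kernel of multiplication by $\gamma_v$ on $A^1(M)$ is spanned by the classes $x_F$ with $F$ not active.
\end{prop}

\begin{proof}
For a class $\Omega$, let $V(\Omega)$ be the span of those $x_F$ with $\Omega x_F=0$. We show by induction on $p$ that the kernel of $\Omega=\gamma_{v_1}\cdots\gamma_{v_p}\zeta^{r-2-p}$ on $A^1(M)$ is $V(\Omega)$. By Lemma~\ref{l:active}, the case $p=r-2$ is the proposition. The case $p=0$ follows from (H1).

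Let $p\geq1$, and write $\Omega=\Theta\gamma$ with $\gamma=\gamma_{v_p}$ and $\Theta=\gamma_{v_1}\cdots\gamma_{v_{p-1}}\zeta^{r-2-p}$. By (H3), the forms
\[B(y,z)=\deg(\Theta\zeta yz),\qquad Q_F(y,z)=\deg(\Theta x_Fyz)\]
have at most one positive eigenvalue. Suppose $\Omega u=0$.

We have $B(\gamma,\gamma)>0$ by Lemma~\ref{l:positive}, and $V=V(\Omega)$ is $B$-orthogonal to $\gamma$. By Lemma~\ref{l:form}(2), the radical of $B|_V$ lies in the radical of $B$. The functional $B(u,\cdot)$ on $V$ thus vanishes on the radical of $B|_V$, and so is represented by an element of $V$. Subtracting this element from $u$, we may assume that $B(u,x_F)=0$ whenever $\Omega x_F=0$.

We claim that $Q_F(u,u)\leq0$ for every $F$. If $\Omega x_F\neq0$, then $Q_F(\gamma,\cdot)\neq0$ by Poincar\'e duality, while $Q_F(\gamma,\gamma)\geq0$ and $Q_F(u,\gamma)=0$. So Lemma~\ref{l:form}(1) applies. If $\Omega x_F=0$, then $Q_F(u,\zeta)=B(u,x_F)=0$. Either $Q_F(\zeta,\zeta)>0$ and Lemma~\ref{l:form}(1) applies again, or $Q_F=0$ by Lemma~\ref{l:dominate}. This proves the claim.

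Now
\[\sum_Fg(|F|,v_p)\,Q_F(u,u)=\deg(\Omega u^2)=0,\]
and the coefficients are positive, so every $Q_F(u,u)$ vanishes. Expanding $\zeta$ in the $x_F$ gives $B(u,u)=0$. Since also $B(u,\gamma)=0$, Lemma~\ref{l:form}(2) and Poincar\'e duality give $\Theta\zeta u=0$. By induction, $u\in V(\Theta\zeta)$. Finally, $\Theta\zeta x_F=0$ implies $\Theta x_F=0$ by Lemma~\ref{l:dominate}, so $V(\Theta\zeta)\subseteq V$.
\end{proof}

\subsection{Rigidity of Additive Functions}

We will apply the following lemma to minors of $M$, so we allow $r=1$ in it.

\begin{lemma}\label{l:rigid}
Let $r\geq1$, let $w\in\{1,\dots,n\}^{r-1}$, and let $b$ be an additive function that takes the same value $\kappa$ on all flats of level $1$ for $w$. If $\kappa=0$ or $\kappa=b(E)$, then $\kappa=0$ and $b$ vanishes on all flats.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma} and $[b]=0$, we have $\sum_Fx_F=\gamma_1+\gamma_n$ and $\sum_Fb(F)x_F=b(E)\gamma_n$. Multiplying by $\gamma_w$ and using Lemma~\ref{l:positive}, we get
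\[\kappa\big(\deg(\gamma_w\gamma_1)+\deg(\gamma_w\gamma_n)\big)=b(E)\deg(\gamma_w\gamma_n).\]
Both degrees are positive, so either hypothesis forces $\kappa=b(E)=0$.

It remains to show that $b(P)=0$ for each point $P$, which we do by induction on $r$. If $P$ has level $1$, there is nothing to prove; this is always the case when $r=1$. Otherwise, some component of $w$ is at most $|P|$. Remove it to obtain a vector $w'$. If $F\setminus P$ has level $1$ for $w'/P$ in $M_P$, then $F$ has level $2$ for $w'$ by Lemma~\ref{l:contract}, and therefore level $1$ for $w$. So the additive function $F\setminus P\mapsto b(F)-b(P)$ on $M_P$ takes the value $-b(P)$ on every flat of level $1$ for $w'/P$, and also on $E\setminus P$. By induction, $b(P)=0$.
\end{proof}

\section{The Equality Cases}\label{s:equality}

\subsection{The Classification}

Let $r\geq2$, and fix $v\in\{1,\dots,n\}^{r-2}$ and $1\leq i<j\leq n$. Levels in $M$ are taken with respect to $v$. Recall that $D(k,l)=\deg(\gamma_v\gamma_k\gamma_l)$, which is positive by Lemma~\ref{l:positive}.

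\begin{definition}
A point is {\em heavy} if it is contained in no active flat with at most $i$ elements. For a flat $F$, let $h(F)$ be the number of heavy points contained in $F$, and let $\ell(F)$ be the number of elements of $F$ that lie in no heavy point.
\end{definition}

If $P$ is a heavy point in a flat $F$, the sets $L\setminus P$, for the lines $L$ with $P\subset L\subseteq F$, partition $F\setminus P$. Summing over these lines, we have
\begin{equation}\label{eq:lines}
h(F)-1=\sum_L\big(h(L)-1\big),\qquad\ell(F)=\sum_L\ell(L).
\end{equation}

\begin{theorem}\label{t:main}
The inequality $D(i,i)D(j,j)\leq D(i,j)^2$ is an equality if and only if both of the following hold:
\begin{enumerate}
\item[(E1)] every active flat with more than $i$ elements has at least $j$ elements and contains a heavy point;
\item[(E2)] either $h(E)\leq1$, or there is a number $t$ such that $\ell(L)=t\,(h(L)-1)$ for every line $L$ containing a heavy point.
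\end{enumerate}
In that case $\gamma_v\gamma_i=\lambda\gamma_v\gamma_j$ in $A^{r-1}(M)$, where
\begin{equation}\label{eq:lambda}
\lambda=\begin{cases}
(N-i)/(N-j)&\text{if }h(E)=0,\\
1&\text{if }h(E)=1,\\
(i+t)/(j+t)&\text{if }h(E)\geq2.
\end{cases}
\end{equation}
\end{theorem}

Note that in the last case \eqref{eq:lines} gives $\ell(F)=t(h(F)-1)$ for every flat $F$ containing a heavy point. In particular, $t=\ell(E)/(h(E)-1)\geq0$.

\begin{proof}
Call a flat {\em small} if it has at most $i$ elements and {\em large} if it has at least $j$. Given a number $\lambda$, put
\[W=i-\lambda j,\qquad f(F)=\min(|F|,i)-\lambda\min(|F|,j).\]
Then $[f]=\gamma_i-\lambda\gamma_j$. We have $f(F)=(1-\lambda)|F|$ on small flats, and $f(F)=W$ on large flats, including $E$.

\smallskip
{\em Sufficiency.} Assume (E1) and (E2), and define $\lambda$ by \eqref{eq:lambda}. Consider the additive function
\begin{equation}\label{eq:a}
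a(F)=h(F)W+(1-\lambda)\ell(F).
\end{equation}
We claim that $a(F)=W$ if $F=E$ or if $F$ contains a heavy point. If $h(E)=0$, this is the identity $(1-\lambda)N=W$. If $h(E)=1$, it is clear because $\lambda=1$. If $h(E)\geq2$, it follows from $W=t(\lambda-1)$ and $\ell(F)=t(h(F)-1)$.

A small active flat contains no heavy point, so $a$ and $f$ agree on it. By (E1), every other active flat is large and contains a heavy point, so $a$ and $f$ agree on it too. They also agree on $E$. Hence $\gamma_i-\lambda\gamma_j=[f-a]$ is a combination of classes $x_F$ with $F$ not active. By Lemma~\ref{l:active}, $\gamma_v\gamma_i=\lambda\gamma_v\gamma_j$, which gives equality.

\smallskip
{\em Necessity.} Assume equality, and set $\lambda=D(i,j)/D(j,j)>0$. For the form $(y,z)\mapsto\deg(\gamma_vyz)$, the class $[f]$ is isotropic and orthogonal to $\gamma_j$. So $\gamma_v[f]=0$, by Lemma~\ref{l:form}(2) and Poincar\'e duality. By Proposition~\ref{p:kernel}, there is an additive function $a$ that agrees with $f$ on all active flats and on $E$. We will show that $a$ is given by \eqref{eq:a}.

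We begin with two observations. First, every active flat is small or large. Indeed, if $F$ were active with $i<|F|<j$, then by Lemma~\ref{l:active} exactly one of $\deg(x_F\gamma_v\gamma_i)$ and $\deg(x_F\gamma_v\gamma_j)$ would vanish, contradicting $\gamma_v\gamma_i=\lambda\gamma_v\gamma_j$. Second,
\begin{equation}\label{eq:gap}
(1-\lambda)s>W\qquad\text{for }0<s<N.
\end{equation}
To see this, note that $D(k,j)=\sum_Fg(|F|,k)\deg(x_F\gamma_v\gamma_j)$, so $\lambda$ is a weighted average of ratios $g(s,i)/g(s,j)$. These ratios lie between $i/j$ and $(N-i)/(N-j)$. Consequently, the affine function $s\mapsto(1-\lambda)s-W$ is nonnegative at $s=0$ and at $s=N$. Its value at $s=j$ is $j-i>0$, and \eqref{eq:gap} follows.

Now let $P$ be a point. There are two cases.

Suppose that $P$ lies in a small flat $X$ of level $2$. Let $w$ consist of the components of $v$ that are less than $|X|$; there are $\rk(X)-2$ of them. A flat of $M^X$ of level $1$ for $w$ has level $1$ in $M$, and it is small. So the additive function $F\mapsto a(F)-(1-\lambda)|F|$ on $M^X$ vanishes on all such flats. Lemma~\ref{l:rigid} gives
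\[a(P)=(1-\lambda)|P|.\]
In this case $P$ is not heavy.

Suppose instead that $P$ lies in no small flat of level $2$. Then every flat of level $2$ containing $P$ is large. The matroid $M_P$ has rank $r$, and $v/P$ has length $r-2$. If $F\setminus P$ has level $1$ for $v/P$, then $F$ has level $2$ by Lemma~\ref{l:contract}, and so $a(F)=W$. The additive function $F\setminus P\mapsto a(F)-a(P)$ on $M_P$ therefore takes the value $W-a(P)$ on all flats of level $1$ for $v/P$, and also on $E\setminus P$. Lemma~\ref{l:rigid} gives
\begin{equation}\label{eq:heavy}
a(F)=W\qquad\text{for every flat }F\supseteq P,
\end{equation}
including $F=P$. A small active flat has $a(F)=(1-\lambda)|F|$, which differs from $W$ by \eqref{eq:gap}. So in this case $P$ is heavy.

The two cases together show that $a$ is given by \eqref{eq:a}, and that \eqref{eq:heavy} holds for every heavy point. If a large active flat $F$ contained no heavy point, we would have $W=a(F)=(1-\lambda)|F|$, contradicting \eqref{eq:gap}. This proves (E1). For any flat $F$ containing a heavy point, \eqref{eq:a} and \eqref{eq:heavy} give
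\[(h(F)-1)\,W=(\lambda-1)\,\ell(F).\]
Suppose $h(E)\geq2$. Then $\lambda\neq1$, since otherwise $W=i-j\neq0$ and this identity would fail for $F=E$. So (E2) holds with $t=W/(\lambda-1)$.
\end{proof}

In particular, the ratio $\lambda$ in an equality case never lies strictly between $1$ and $(N-i)/(N-j)$.

\subsection{Simple Matroids and Perfect Matroid Designs}

\begin{corollary}\label{c:pmd}
\leavevmode
\begin{enumerate}
\item Suppose that $M$ is simple and no component of $v$ equals $1$. Then \eqref{eq:lc} is an equality if and only if every active flat has at most $i$ elements.
\item Suppose that $M$ is a perfect matroid design. Then \eqref{eq:lc} is an equality if and only if either every active flat has at most $i$ elements, or every active flat has at least $j$ elements.
\end{enumerate}
\end{corollary}

\begin{proof}
If there are no heavy points, then (E2) holds, and (E1) says that every active flat has at most $i$ elements. In (1), each point is active and has one element, so no point is heavy.

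In (2), whether a flat is active depends only on its rank. If some active flat has at most $i$ elements, then every point lies in such a flat, and again no point is heavy. Otherwise every point is heavy. Then (E2) holds with $t=0$, and (E1) says that every active flat has at least $j$ elements.
\end{proof}

\begin{example}
Let $c=(c_1,\dots,c_r)$ be a vector of nonnegative integers with sum $r-2$, and let $A_c(q)$ be the notation of \cite{NT} for remixed Eulerian numbers. For $q=1$, these are Postnikov's numbers. For a prime power $q$, they are the degrees of monomials in $\gamma_{n_1},\dots,\gamma_{n_r}$ on the projective geometry $\PG(r,q)$, up to a fixed power of $q$ \cite[Section~7]{KK}. For these values of $q$, and for $1\leq i<j\leq r$, we conclude that
\[A_{c+2e_i}(q)\,A_{c+2e_j}(q)=A_{c+e_i+e_j}(q)^2\]
if and only if the set $\{k\mid c_k=0\text{ and }k-(c_1+\dots+c_k)\in\{1,2\}\}$ is contained in $\{1,\dots,i\}$ or in $\{j,\dots,r\}$.
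\end{example}

\section{The Tutte Polynomial}\label{s:tutte}

Write $T_M(1,y)=\sum_{m=0}^{n-r}b_my^m$. The {\em nullity} of a flat $F$ is $|F|-\rk(F)$. For $r\geq2$ and $0<m<n-r$, Berget--Spink--Tseng \cite{BST} proved
\begin{equation}\label{eq:bst}
r\,(b_m^2-b_{m-1}b_{m+1})\geq(b_m-b_{m-1})(b_{m+1}-b_m).
\end{equation}

We first recall how this arises from \eqref{eq:lc}. Let $w$ be a vector of length $r$ whose set of components is an interval starting at $1$, and set $\gamma_k=0$ for $k>n$. By \cite[Theorem~1.5]{BST}, reproved in \cite[Section~4]{KK}, the polynomial $C_w(M,y)=\sum_{k\geq0}\deg_M(\gamma_{w+k\mathbf{1}})y^k$ factors as
\[C_w(M,y)=T_M(1,y)\,C_w(U_{r+1,r+1},y).\]
For $w=(1,1,2,\dots,r-1)$, $(1,2,\dots,r)$ and $(1,\dots,r-1,r-1)$, Theorem~\ref{t:lopsided} evaluates the Boolean factor as
\[(r-1)!\,\big(1+(r-1)y\big),\qquad r!,\qquad(r-1)!\,\big((r-1)+y\big),\]
respectively. Taking
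\begin{equation}\label{eq:choice}
v=(m+2,\dots,m+r-1),\qquad i=m+1,\qquad j=m+r,
\end{equation}
we find
\begin{equation}\label{eq:values}
\begin{aligned}
D(i,i)&=(r-1)!\,\big(b_m+(r-1)b_{m-1}\big),\\
D(i,j)&=r!\,b_m,\\
D(j,j)&=(r-1)!\,\big(b_m+(r-1)b_{m+1}\big).
\end{aligned}
\end{equation}
Hence $D(i,j)^2-D(i,i)D(j,j)$ is $(r-1)\,((r-1)!)^2$ times the difference of the two sides of \eqref{eq:bst}. The factorization for $w=(1,\dots,r)$ and Lemma~\ref{l:positive} also show that $b_0,\dots,b_{n-r}$ are positive.

\begin{theorem}\label{t:bst}
Let $r\geq2$ and $0<m<n-r$. For the choice \eqref{eq:choice}, the heavy points are the points of nullity greater than $m$. Equality holds in \eqref{eq:bst} if and only if every hyperplane of nullity at least $m$ contains a heavy point and {\rm(E2)} holds.
\end{theorem}

\begin{proof}
The active flats are those of rank $1$ or $2$ with at most $m+1$ elements, and those of rank $r-1$ or $r$ with at least $m+r$ elements. A point with at most $m+1$ elements is itself active, so a point is heavy exactly when it has at least $m+2$ elements. Condition (E1) says that every flat of rank $r-1$ or $r$ with at least $m+r$ elements contains a heavy point. By Theorem~\ref{t:main}, it suffices to show that, given (E2), this condition for rank $r$ implies it for rank $r-1$.

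Suppose that $C$ has rank $r-1$, has at least $m+r$ elements, and contains no heavy point. Let $H_1,\dots,H_k$ be the hyperplanes containing $C$. Then $k\geq2$, and the sets $H_s\setminus C$ partition $E\setminus C$. Each $H_s$ contains a heavy point, so $h(E)=\sum_sh(H_s)\geq2$. By (E2) and \eqref{eq:lines}, we have $\ell(H_s)=t(h(H_s)-1)$ and $\ell(E)=t(h(E)-1)$, with $t\geq0$. Therefore
\[(k-1)|C|=\sum_s\ell(H_s)-\ell(E)=-t\,(k-1)\leq0,\]
a contradiction.
\end{proof}

\begin{corollary}\label{c:dawson}
Let $M$ be a loopless matroid of any positive rank $r+1$, and let $0<m<n-r$. Then $b_m^2=b_{m-1}b_{m+1}$ if and only if $M$ has a point $P$ of nullity greater than $m$ such that every hyperplane not containing $P$ has nullity less than $m$.

Equivalently, let $h_0,\dots,h_d$ be the $h$-vector of the independence complex of a rank $d$ matroid without coloops, and let $0<k<d$. Then $h_k^2=h_{k-1}h_{k+1}$ if and only if there is a series class $P$ with $|P|\geq d-k+2$ such that every circuit containing $P$ has at least $k+2$ elements.
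\end{corollary}

\begin{proof}
Adding a coloop to $M$ changes neither $T_M(1,y)$ nor the stated condition, so we may assume $r\geq2$.

Suppose that $b_{m-1},b_m,b_{m+1}$ form a geometric progression, with ratio $\rho>0$. As observed in \cite{BST}, \eqref{eq:bst} then forces $\rho=1$, since it reads $0\geq b_{m-1}^2\rho(\rho-1)^2$. By \eqref{eq:values}, we are in an equality case with $\lambda=1$. By \eqref{eq:lambda}, there is exactly one heavy point $P$, and Theorem~\ref{t:bst} gives the condition on hyperplanes.

Conversely, suppose that $P$ is as stated. Any other point lies in a hyperplane not containing $P$, and so has nullity less than $m$. Thus $P$ is the only heavy point, and Theorem~\ref{t:bst} gives equality, with $\lambda=1$. Then \eqref{eq:values} yields $b_{m-1}=b_m=b_{m+1}$.

For the second form, let $M$ be the dual of the given matroid, so that $d=n-r$ and $h_k=b_{d-k}$. The points of $M$ are the series classes, and its hyperplanes are the complements of circuits. The complement of a circuit $C$ has nullity $d+1-|C|$ in $M$.
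\end{proof}

\begin{example}[Reliability polynomials]
Let $G$ be a connected loopless graph with cycle rank $d$. The $h$-sequence of its reliability polynomial is the $h$-vector of its cographic matroid. For $0<k<d$, we therefore have $h_k^2=h_{k-1}h_{k+1}$ if and only if some two vertices are joined by at least $d-k+2$ parallel edges and cannot be separated by deleting $k+1$ edges. For simple graphs, the inequality is always strict.
\end{example}

\begin{example}[Designs]\label{ex:designs}
Fix a hyperplane $H$ of $\PG(r,q)$, with $r\geq2$, and an integer $m$ greater than its nullity. Replace each point outside $H$ by at least $m+2$ parallel elements. These become the heavy points, and every hyperplane other than $H$ contains one. A line through a heavy point has $q$ heavy points and one further element. So equality holds in \eqref{eq:bst}, with $t=1/(q-1)$.

For the Fano plane, take $m=2$ and replace each of the four points outside $H$ by four parallel elements. M\"obius inversion on the lattice of flats gives
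\[T_M(1,y)\equiv\frac{8-6y+y^3}{(1-y)^3}\equiv8+18y+30y^2+45y^3\pmod{y^4}.\]
Both sides of \eqref{eq:bst} equal $180$. The three numbers in \eqref{eq:values} are $48$, $60$ and $75$, a geometric progression with $\lambda=4/5=(i+t)/(j+t)$.

In rank $3$, the affine plane can be replaced by any resolvable Steiner system $S(2,k,u)$ with $u>k$. Adjoin one new point to all the blocks in each class of the resolution, and let the new points form the line $H$. The same construction then gives an equality case with $t=1/(k-1)$.
\end{example}

\end{document}
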